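\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{A short proof of the enclosure formula for a sound-hard polygonal
obstacle with a single point source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that the support function of a sound-hard polygonal
obstacle can be extracted from the wave produced by one point source,
provided the source is far enough from the obstacle. This note gives a
short, self-contained proof of his theorem. It needs one term of the
expansion of the wave at a corner and two reflections. A brief further
argument removes the restriction on the distance, which he left as an
open problem.

\noindent AMS: 35R30
\end{abstract}

\section{Introduction}

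In Ikehata's {\it enclosure method} one integrates measured data against
exponentially growing solutions and reads off the convex hull of an
unknown object from the growth of the integral. For polygonal objects one
measurement is enough. This was shown for cavities in a conductor in
\cite{I1}, for sound-hard obstacles and a plane wave in \cite{I2}, and
for sound-hard obstacles and a point source in \cite{I3}. Our subject is
the main theorem of \cite{I3}, which we now recall.

Let $D\subset\R^2$ be the union of finitely many open polygons with
pairwise disjoint closures. Each polygon is bounded by a simple closed
broken line, so $\R^2\setminus\overline D$ is connected. Let $B_R$ and
$B_{R_1}$ be concentric open discs with $\overline D\subset B_R$ and
$R<R_1$. Fix $k>0$ and $y\in\partial B_{R_1}$. The total wave is
\[
u(x)=\frac i4H_0^{(1)}(k|x-y|)+E(x),
\]
where $E$ is the radiating solution of $(\Delta+k^2)E=0$ in
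$\R^2\setminus\overline D$, of class $H^1$ near $\partial D$, for which
$\partial_\nu u=0$ on $\partial D$ in the weak sense. On $\partial D$ and
$\partial B_R$, the unit normal $\nu$ points out of $D$ and $B_R$,
respectively.

For a unit vector $\omega$ put $h_D(\omega)=\sup_{x\in D}x\cdot\omega$.
The direction $\omega$ is called {\it regular} if exactly one point of
$\partial D$ satisfies $x\cdot\omega=h_D(\omega)$. Let $\omega^\perp$ be a
unit vector perpendicular to $\omega$. For $\tau>0$ the function
\[
v_\tau(x)=e^{x\cdot(\tau\omega+i\sqrt{\tau^2+k^2}\,\omega^\perp)}
\]
solves the Helmholtz equation in $\R^2$, and the indicator function is
\[
J(\tau)=\int_{\partial B_R}
\bigl(v_\tau\,\partial_\nu u-u\,\partial_\nu v_\tau\bigr)\,dS.
\]

\begin{theorem}[{\cite[Theorem 1.2]{I3}}]\label{main}
Let $\omega$ be regular and suppose that
\begin{equation}\label{far}
\operatorname{diam}D<\operatorname{dist}(D,\partial B_{R_1}).
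\end{equation}
Then
\[
\lim_{\tau\to\infty}\frac1\tau\log|J(\tau)|=h_D(\omega),
\qquad
\lim_{\tau\to\infty}e^{-\tau t}|J(\tau)|=
\begin{cases}
0,& t\ge h_D(\omega),\\
\infty,& t<h_D(\omega).
\end{cases}
\]
\end{theorem}

The proof in \cite{I3} rests on two imported arguments. The first is the
complete asymptotic expansion of $J$ in the parameter
$s=\sqrt{\tau^2+k^2}+\tau$. It is obtained in \cite{I2} by integrating
Bessel series term by term, expanding again in $s$, and applying an
identity for sums of Gamma functions (see \cite[Section 2]{I4} for an
account). To show that some coefficient is nonzero, the proof then treats
irrational and rational angles separately. In the rational case it calls
on the second argument, the extension procedure of Friedman and Isakov
\cite{FI}, to continue the wave through the whole obstacle.

Our proof of Theorem \ref{main} needs neither argument, nor the
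distinction between angles. It is based on two observations.

(i) The terms of {\it integer} order in the corner expansion of $u$ are
entire solutions, so Green's formula removes them from $J$. The first
term of non-integer order then gives the size of $J$ through Euler's
integral for the Gamma function.

(ii) If there is no such term, then $u$ is even about the lines of both
sides at the corner. Its only singular point $y$ would have to lie on
both lines.

It is asked in \cite{I3} whether \eqref{far} can be dropped. Theorem 1.3
of that paper replaces it with an implicit condition on $y$. Our second
result shows that neither condition is needed. We have not found it in
the literature.

\begin{theorem}\label{free}
The conclusions of Theorem \ref{main} hold for every regular $\omega$
without assumption \eqref{far}.
\end{theorem}

Several of our tools come from earlier work. The corner expansion is
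classical (see \cite{G} and \cite[Proposition 2.1]{I4}), and we include a
proof. Localizing the indicator function at a vertex is the idea of
\cite{I1,I2}. The term of order zero is already subtracted in
\cite[Section 2.1]{I4}, and (i) extends this to all integer orders. Our
limit \eqref{limit} is the leading term of Ikehata's expansion; we do not
recover the later terms, which the theorem does not require.

Reflection in the sides of a polygon is a standard tool for uniqueness
\cite{CY,AR,EY}, and it is also used in \cite[Remark 2.1 and
Section 2.2]{I3}. Hu and Liu \cite{HL} apply it to a single point source.
Hu and Vashisth \cite{HV} use it to show that, for an incident plane
wave, the total field is not analytic at the corners of the convex hull.
Continuation by rotations, which we need only for Theorem \ref{free}, is
the idea of \cite{FI}. The contradiction from a misplaced source
singularity appears in \cite{I3}.

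The note is arranged as follows. Section 2 begins with the part common to
both theorems. Their proofs are completed in Subsections 2.1 and 2.2.
Section 3 applies the same argument to a plane wave.

\section{Proof of Theorems \ref{main} and \ref{free}}

We use only two properties of $u$. First, it solves the Helmholtz
equation, and hence is real analytic, in
$\R^2\setminus(\overline D\cup\{y\})$, and $|u(x)|\to\infty$ as $x\to y$.
Second, $u\in H^1(B_R\setminus\overline D)$ and
\begin{equation}\label{weak}
\int_{B_R\setminus\overline D}(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx
=\int_{\partial B_R}\varphi\,\partial_\nu u\,dS
\quad\text{for all }\varphi\in H^1(B_R\setminus\overline D).
\end{equation}

Move the origin to the point of $\partial D$ where
$x\cdot\omega=h_D(\omega)$. This divides $|J(\tau)|$ by
$e^{\tau h_D(\omega)}$, so we may assume that $h_D(\omega)=0$. All the
conclusions then follow once we show that
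\begin{equation}\label{goal}
\tau^\lambda J(\tau)\text{ has a finite nonzero limit as }\tau\to\infty,
\text{ for some }\lambda>0.
\end{equation}

Since $\omega$ is regular, the origin is a vertex of $D$, and
$x\cdot\omega<0$ at all other points of $\overline D$. Put
$z(\phi)=-\cos\phi\,\omega+\sin\phi\,\omega^\perp$. Near the origin $D$
is a sector $\{rz(\phi):r>0,\ q<\phi<p\}$ with $-\pi/2<q<p<\pi/2$. Its
exterior angle is
\[
\Theta=2\pi-(p-q)\in(\pi,2\pi).
\]
Choose $\eta>0$ so small that $2k\eta\le1$, that the disc $|x|\le2\eta$
lies in $B_R$, and that $D$ coincides with the sector in a neighbourhood
of this disc. We use polar coordinates $x=rz(p+\theta)$, in which the two
sides at the origin are $\theta=0$ and $\theta=\Theta$.

\medskip\noindent
{\bf The corner expansion.}
Let $\lambda_n=n\pi/\Theta$ for $n\ge0$. For $0<r\le2\eta$ let $u_n(r)$
be the coefficients of $u(r,\cdot)$ in the orthogonal basis
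$\cos\lambda_n\theta$ of $L^2(0,\Theta)$. Taking
$\varphi=\psi(r)\cos\lambda_n\theta$ with $\psi\in C_0^\infty(0,2\eta)$ in
\eqref{weak} gives Bessel's equation
\[
u_n''+r^{-1}u_n'+(k^2-\lambda_n^2r^{-2})u_n=0 .
\]
Since $u\in H^1$, we have $\int_0^{2\eta}|u_n'|^2r\,dr<\infty$. This
excludes the Bessel function of the second kind, whose derivative grows
like $r^{-\lambda_n-1}$. Thus $u_n$ is a multiple of $J_{\lambda_n}(kr)$,
that is,
\[
u_n(r)=c_nr^{\lambda_n}f_n(r),\qquad
f_n(r)=1+\sum_{m=1}^\infty
\frac{(-k^2r^2/4)^m}{m!\,(\lambda_n+1)\cdots(\lambda_n+m)} .
\]
For $kr\le1$ this series alternates and its terms decrease in modulus, so
$3/4\le f_n\le1$. The trace $u(2\eta,\cdot)$ is in $L^2(0,\Theta)$, so its
coefficients are bounded, and therefore
$|c_n|\le C(2\eta)^{-\lambda_n}$. Hence
\begin{equation}\label{series}
u(r,\theta)=\sum_{n=0}^\infty c_nr^{\lambda_n}f_n(r)\cos\lambda_n\theta,
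\qquad 0<r\le\eta,\quad 0\le\theta\le\Theta,
\end{equation}
and the series is dominated by the geometric series
$C\sum_n(r/2\eta)^{\lambda_n}$.

\medskip\noindent
{\bf Case A: $c_n\ne0$ for some $n$ with $\lambda_n\notin\Z$.}
Let $N$ be the least such $n$, and put $\lambda=\lambda_N>0$. Let $P$ be
the sum of the terms of \eqref{series} with $n<N$. It is a finite
combination of functions $J_m(kr)\cos m\theta$ with $m\in\Z$, so it solves
the Helmholtz equation in all of $\R^2$. Also $\partial_\nu P=0$ on the
two sides at the origin, because $\sin\lambda_n\theta=0$ at
$\theta=0,\Theta$. By \eqref{series}, the difference $w=u-P$ satisfies
\begin{equation}\label{lead}
|w(r,\theta)|\le Cr^\lambda\quad(r\le\eta),\qquad
\lim_{r\to0}r^{-\lambda}w(r,\theta)=c_N\cos\lambda\theta .
\end{equation}

Use \eqref{weak} with $\varphi=v_\tau$, and then Green's formula for $P$
and $v_\tau$ in $D$. We get
\[
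J(\tau)=-\int_{\partial D}u\,\partial_\nu v_\tau\,dS
=-\int_{\partial D}\bigl(w\,\partial_\nu v_\tau
+v_\tau\,\partial_\nu P\bigr)\,dS .
\]
On the part of $\partial D$ where $|x|\ge\eta$ we have
$x\cdot\omega\le-\delta$ for some $\delta>0$, so this part contributes
$O(\tau e^{-\delta\tau})$. On the two remaining segments
$\partial_\nu P=0$, and $\nu$ equals $z'(p)$ and $-z'(q)$, respectively.
Write $v_\tau=e^{\tau x\cdot\zeta}$, where
$\zeta=\omega+i\sqrt{1+k^2/\tau^2}\,\omega^\perp$. Then
\begin{gather*}
J(\tau)=T(q,\Theta)-T(p,0)+O(\tau e^{-\delta\tau}),\\
T(\phi,\theta)=\tau\,\zeta\cdot z'(\phi)\int_0^\eta
w(r,\theta)\,e^{\tau r\,\zeta\cdot z(\phi)}\,dr .
\end{gather*}

As $\tau\to\infty$ we have $\zeta\cdot z(\phi)\to-e^{-i\phi}$ and
$\zeta\cdot z'(\phi)\to ie^{-i\phi}$, while the real part of
$\zeta\cdot z(\phi)$ is always $-\cos\phi$. Let $|\phi|<\pi/2$ and
substitute $r=t/\tau$. By \eqref{lead} and dominated convergence, with
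majorant $Ct^\lambda e^{-t\cos\phi}$,
\begin{align*}
\lim_{\tau\to\infty}\tau^\lambda T(\phi,\theta)
&=ic_N\cos(\lambda\theta)\,e^{-i\phi}
\int_0^\infty t^\lambda e^{-te^{-i\phi}}\,dt\\
&=ic_N\Gamma(\lambda+1)\,e^{i\lambda\phi}\cos\lambda\theta .
\end{align*}
Finally, $q=p+\Theta-2\pi$ and $\lambda\Theta=N\pi$, so
$e^{i\lambda q}\cos\lambda\Theta=e^{i\lambda p}e^{-2\pi i\lambda}$.
Therefore
\begin{equation}\label{limit}
\lim_{\tau\to\infty}\tau^\lambda J(\tau)
=ic_N\Gamma(\lambda+1)\,e^{i\lambda p}\,\bigl(e^{-2\pi i\lambda}-1\bigr).
\end{equation}
This is nonzero because $\lambda\notin\Z$, and \eqref{goal} follows.

\medskip\noindent
{\bf Case B: $\lambda_n\in\Z$ whenever $c_n\ne0$.}
It remains to show that this case cannot occur. Let $K$ be the convex
hull of $\overline D$. Then $0\in K$, $y\notin K$, and $x\cdot\omega<0$ on
$K\setminus\{0\}$. We shall use the following fact.

\smallskip\noindent
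$(*)$ {\it If $g$ and $g'$ are orthogonal maps and $F$ is a finite set,
then the open set $\R^2\setminus(gK\cup g'K\cup F)$ is connected.}

\smallskip\noindent
Indeed, $gK\cup g'K$ is compact and star-shaped about $0$, so every point
outside it can be moved radially to a large circle without meeting it.
Removing finitely many points does not disconnect a plane domain.

\subsection{Completion of the proof of Theorem \ref{main}}

Let $L$ be the line containing one of the two sides at the origin, and
let $\sigma$ be the reflection in $L$. The side is prolonged beyond the
origin by the ray $\theta=\theta_0$, where $\theta_0=\pi$ or
$\theta_0=\Theta-\pi$. If $c_n\neq0$, then $\lambda_n\theta_0\in\pi\Z$,
so $\cos\lambda_n\theta$ is even about $\theta_0$. By \eqref{series},
$u=u\circ\sigma$ near the point $x_1$ with polar coordinates
$(\eta/2,\theta_0)$. This point satisfies $\sigma x_1=x_1$ and
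$x_1\cdot\omega>0$, so it lies outside $K\cup\sigma K$. By $(*)$ and
analyticity,
\begin{equation}\label{even}
u(x)=u(\sigma x)\quad\text{for all }
x\notin K\cup\sigma K\cup\{y,\sigma y\}.
\end{equation}

The set $K\cup\sigma K$ lies in the disc $|x|\le\operatorname{diam}D$,
and by \eqref{far} the points $y$ and $\sigma y$ lie outside this disc.
Let $x\to y$ in \eqref{even}. The left-hand side is unbounded, whereas the
right-hand side stays bounded unless $\sigma y=y$. Hence $y\in L$.

This holds for both sides, and their lines meet only at the origin. So
$y=0$, a contradiction. Theorem \ref{main} is proved.\hfill$\Box$

\subsection{Completion of the proof of Theorem \ref{free}}

We now exclude Case B without \eqref{far}. The integers in
$(\pi/\Theta)\Z$ form a subgroup of $\Z$. It does not contain $1$, since
$\pi<\Theta<2\pi$. So there is an integer $a\ge2$ dividing every
$\lambda_n$ with $c_n\ne0$. Let $\rho$ be the rotation through $2\pi/a$
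about the origin. The terms of \eqref{series} are $\rho$-invariant entire
solutions, and the series converges uniformly in the full disc
$|x|<\eta$. Its sum $V$ is thus a $\rho$-invariant solution of the
Helmholtz equation in that disc.

For $0\le j<a$ put $\Omega_j=\R^2\setminus\rho^jK$, and let
$S=\{\rho^jy:0\le j<a\}$. The function $U_j=u\circ\rho^{-j}$ is a solution
in $\Omega_j\setminus S$, and it equals $V$ where both are defined. Any
two of the sets $\Omega_j$ have a ray issuing from the origin in common,
because two open semicircles cannot cover a circle. By $(*)$ and
analyticity, any two of the $U_j$ therefore agree on their common domain.
Moreover, every $x\ne0$ lies in some $\Omega_j$: since
$\sum_j\rho^{-j}x=0$, the numbers $(\rho^{-j}x)\cdot\omega$ cannot all be
negative.

So $V$ and the $U_j$ fit together to form a solution $U$ of the Helmholtz
equation in $\R^2\setminus S$, and $|U|\to\infty$ at every point of $S$.
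Since $\R^2\setminus(\overline D\cup S)$ is connected, $U=u$ there. In
particular, $\partial_\nu U=0$ on every side of $D$, away from $S$.

Now let $\sigma$ be the reflection in the line of an {\it arbitrary} side
of $D$. The solutions $U$ and $U\circ\sigma$ have the same Cauchy data on
a segment of that side, so they coincide in
$\R^2\setminus(S\cup\sigma S)$. Comparing their singular points gives
$\sigma S=S$. Hence $\sigma$ fixes the centroid of $S$, which is the
origin. Thus the line of every side passes through the origin, that is,
$x\cdot\nu=0$ on every side. The divergence theorem gives
\[
2\,\mathrm{area}(D)=\int_{\partial D}x\cdot\nu\,dS=0,
\]
a contradiction. Theorem \ref{free} is proved.\hfill$\Box$

\section{Another application}

The same proof gives the theorem of \cite{I2} on plane waves, quoted as
Theorem 1.1 in \cite{I3}. It states that the conclusions of Theorem
\ref{main} hold for every regular $\omega$ when
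$u=e^{ikx\cdot d}+E$, where $|d|=1$, $E$ is radiating, and
$\partial_\nu u=0$ on $\partial D$.

Moving the origin only multiplies the incident wave by a constant of
modulus one, and Case A is unchanged. In Case B the argument leading to
\eqref{even} gives $u=u\circ\sigma$ outside $K\cup\sigma K$, for both
reflections $\sigma$ of Subsection 2.1. Since $E$ tends to zero at
infinity, $e^{ikx\cdot(d-\sigma d)}\to1$ as $|x|\to\infty$, which forces
$\sigma d=d$. Then $d$ is parallel to both sides, which is impossible.
This last step is a variant of \cite[Remark 2.1]{I3}.

\end{document}
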